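\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Id{\mathrm{Id}}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}
\def\CH{\mathcal H}
\def\CK{\mathcal K}
\def\CD{\mathcal D}
\def\CI{\mathcal I}
\def\CL{\mathcal L}
\def\wh{\widehat}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Exact mutual information of two balls]{Exact mutual information of two balls for the free massless scalar field via the multi-interval finite Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two disjoint balls in $\R^{d-1}$, $d\ge3$, define two commuting algebras of the free massless scalar field, and the problem is to compute their mutual information in the vacuum. We give an exact formula, valid for all radii and distances, as a geometrically convergent series of one-dimensional integrals. The integrands involve: a) finite Toeplitz determinants of Gauss hypergeometric functions if $d$ is even; b) Fredholm determinants of explicit Hankel matrices if $d$ is odd. We also find the mutual information of any number of intervals for the chiral $U(1)$ current and all its derivatives. Both results come from inverting a differentiated multi-interval finite Hilbert transform.
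\end{abstract}
\maketitle

\section{Introduction}

Let us first recall what is known about the vacuum mutual information $\CI$ of free conformal fields. Let $I_j=(a_j,b_j)$, where $a_1<b_1<\dots<a_N<b_N$, and put
\be\label{Xi}
\Xi=\prod_{i<j}\frac{(a_j-a_i)(b_j-b_i)}{(a_j-b_i)(b_j-a_i)}.
\ee
\begin{enumerate}
\item For the chiral complex fermion, $\CI=\frac16\log\Xi$. This was found in \cite{CH} and proved in \cite{LX}.
\item For the chiral $U(1)$ current and $N=2$, $\CI$ is an integral involving a hypergeometric function \cite{ACHP}. Riemann--Hilbert methods for several intervals are developed in \cite{ACHP,Ho}, but we know of no closed formula for $\CI$ when $N>2$.
\item For the massless scalar field in $d\geq3$ spacetime dimensions, take two balls of radii $R_1,R_2$ whose centers are at a large distance $L$. Then $\CI\sim\frac13R_1R_2/L^2$ if $d=3$, and $\CI\sim\frac4{15}R_1^2R_2^2/L^4$ if $d=4$, see \cite{Ca,AF}. Further terms are studied in \cite{CCHL,ABPV,Jia}. For $d=4$, the contribution of the rotation invariant sector is known exactly \cite{ACHM}.
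\end{enumerate}

{\it In this paper we compute the function in {\rm(3)} exactly, in every dimension and at every distance, and we extend {\rm(2)} to any number of intervals and to all derivatives of the current.} The setting is as follows. We are given:
\begin{itemize}
\item a complex Hilbert space $\CH$, with $\mu=\Re\langle\cdot,\cdot\rangle$ and $\sigma=\Im\langle\cdot,\cdot\rangle$;
\item closed real subspaces $X_1,\dots,X_N$ with $\sigma(X_i,X_j)=0$ for $i\ne j$, each having a dense subspace on which $\sigma$ is nondegenerate.
\end{itemize}
The Weyl algebra over $X_1\oplus\dots\oplus X_N$, with relations $\mathsf w(h)\mathsf w(h')=e^{-i\sigma(h,h')}\mathsf w(h+h')$, carries the vacuum state and the product of its restrictions:
$$
\omega(\mathsf w(h))=e^{-\frac12\|\sum h_j\|^2},\qquad \omega_\otimes(\mathsf w(h))=e^{-\frac12\sum\|h_j\|^2}.
$$
The problem is to find Araki's relative entropy $\CI=S(\omega\|\omega_\otimes)$ in two cases.

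(A) {\it The chiral field $\partial^{k-1}J$, where $J$ is the current and $k\ge1$.} Here $\CH$ is $\CH_\kappa=L^2(\R_+,p^\kappa dp/\pi)$ with $\kappa=2k-1$. The subspace $X_j=X_\kappa(I_j)$ is the closure of the Fourier transforms of real functions in $C_0^\infty(I_j)$.

(B) {\it The massless scalar field.} Here $\CH=L^2(\R^{d-1},|\xi|^{-1}d\xi)$ and $X_j=X(B_j)$, $j=1,2$, where $X(B)$ is the closure of the vectors $\hat v+i|\xi|\hat u$ with real $u,v\in C_0^\infty(B)$. The balls $B_1,B_2$ have disjoint closures, so that
\be\label{eta}
\eta=\frac{4R_1R_2}{L^2-(R_1-R_2)^2}\in(0,1).
\ee

For example, in case (B) with $d=4$ the answer is
\be\label{d4}
\CI=-\frac\pi2\sum_{\ell=0}^\infty(2\ell+1)\int_0^\infty\log\Big[(1-\eta)^{(\ell+\frac12)^2+s^2}\,T_{2\ell+1}\Big]\frac{ds}{\cosh^2\pi s},
\ee
where $T_{2\ell+1}$ is the Toeplitz determinant of order $2\ell+1$ with the symbol $|(1-\sqrt\eta z)^{-\ell-\frac12+is}|^2$.

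The mutual information of two balls is a basic cutoff independent quantity of a conformal field theory. It serves, for instance, to define the charge in the entropic $F$-theorem \cite{CHMY}. The closest recent work is that of Abate and Martinek \cite{AM}, who obtain an exact result for free massless {\it fermions} in any dimension. As far as we know, no exact formula for the scalar field was available for any $d\ge3$.

Our method is taken from Katsevich, Bertola and Tovbis \cite{KBT}. They invert a multi-interval finite Hilbert transform on each interval separately and absorb the obstruction in one constant per interval, fixed by range conditions. This leaves the identity plus a compact operator, which is invertible because a Fourier energy is positive. We show that $\CI$ is an integral of logarithms of determinants of such operators. In our problem the constants become polynomials, and the determinants can be evaluated.

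The paper is organized as follows. Section \ref{sec-red} reduces $\CI$ to determinants. Section \ref{sec-N} evaluates them for $N$ intervals and solves case (A), see Theorem \ref{theo-N}. Section \ref{sec-2} gives a second evaluation for two intervals, which also covers the twisted subspaces that occur when $d$ is odd. Case (B) is solved in Section \ref{sec-balls}, see Theorem \ref{theo-main}. Convergence of the series is proved in Section \ref{sec-conv}.

Several other ingredients have precedents. Lemma \ref{lem-red} is a bosonic relative of the resolvent representation of entropy used in \cite{CH,LX}. The decomposition of a massless field into chiral fields along the time axis appears in \cite{LMPR}. Transferring a determinant to circles around the singularities is familiar from tau functions \cite{GL}, and removing a winding number at the cost of a finite determinant is familiar from Toeplitz theory \cite{BW}. Determinants related to those of Section \ref{sec-2} occur in \cite{PBT,BOl}.

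\section{Reduction of $\CI$ to the determinant of $\Id+\wh K$}\label{sec-red}

Let $\CK$ be the complexification of the real Hilbert space $(\CH,\mu)$, with inner product $(\cdot,\cdot)$, and let $\CK_j$ be the complexification of $X_j$. The form $i\sigma$ extends to $(S\cdot,\cdot)$, where $S$ is a self-adjoint unitary operator. For $0\le t<1$ consider the energy
$$
q_t(f,g)=((\Id+tS)f,g),\qquad q_t(f)=q_t(f,f).
$$
It satisfies
\be\label{equiv}
(1-t)q_0\le q_t\le(1+t)q_0.
\ee

Given finite-dimensional subspaces $V_j\subset\CK_j$, choose a $q_t$-orthonormal basis in each, and let $\CD_V(t)\in[0,1]$ be the Gram determinant of all these vectors together. It equals the Gram determinant of the vectors from $V_2,\dots,V_N$ projected on the $q_t$-orthogonal complement of $V_1$. So it decreases when $V_1$ is enlarged, and the same is true of each $V_j$. Put
$$
\CD(t)=\inf_V\CD_V(t).
$$
By monotonicity and continuity, $\CD(t)$ is the limit of $\CD_V(t)$ along any increasing sequence of subspaces with dense unions. In particular, $\CD$ is multiplicative under $S$-invariant orthogonal direct sums.

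On the direct sum of the spaces $(\CK_j,q_t)$ define the off-diagonal operator $\wh K$ by
\be\label{K}
q_t((\wh Kf)_j,g)=\sum_{i\ne j}q_t(f_i,g),\qquad g\in\CK_j.
\ee
The number $\CD_V(t)$ is the determinant of a compression of $\Id+\wh K$. Hence $\CD(t)=\det(\Id+\wh K)$ whenever $\wh K$ is of trace class.

\begin{lemma}\label{lem-red}
With both sides allowed to be infinite,
\be\label{red}
\CI=-\frac12\int_0^1\log\CD(t)\,dt=-\frac\pi2\int_0^\infty\log\CD(\tanh\pi s)\frac{ds}{\cosh^2\pi s}.
\ee
\end{lemma}

\begin{proof}
Choose increasing finite-dimensional subspaces $V_j^{(n)}\subset X_j$, with dense unions, on which $\sigma$ is nondegenerate. In the GNS representations of $\omega$ and $\omega_\otimes$, the operator $\mathsf w(h)$ is strongly continuous in $h$. So the Weyl operators over the spaces $V^{(n)}=\oplus_jV_j^{(n)}$ generate the whole von Neumann algebra in the sum of these representations. Relative entropy is the limit of its restrictions to an increasing generating sequence of subalgebras \cite[Ch.~5]{OP}. Thus $\CI=\lim\CI_n$, where $\CI_n$ refers to $V^{(n)}$.

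By the Stone--von Neumann theorem, the two states on $V^{(n)}$ are given by a density matrix $\varrho$ and by the product of its marginals $\varrho_j$. Therefore $\CI_n=\sum_jS(\varrho_j)-S(\varrho)$. By Williamson's theorem, in a suitable symplectic basis $\mu$ is diagonal, with entries $\lambda_m\geq1$, each taken twice. The state is then a product of thermal states, and the $m$-th factor has entropy (see \cite{HSH})
$$
\frac{\lambda_m+1}2\log\frac{\lambda_m+1}2-\frac{\lambda_m-1}2\log\frac{\lambda_m-1}2=\frac12\int_0^1\log\frac{\lambda_m^2-t^2}{1-t^2}\,dt.
$$
In any symplectic basis, $\det(\mu+it\sigma)=\prod_m(\lambda_m^2-t^2)$. The same formulas apply to each $V_j^{(n)}$, and a union of symplectic bases of these spaces is a symplectic basis of $V^{(n)}$. The factors $1-t^2$ cancel, so $\CI_n=-\frac12\int_0^1\log\CD_{V^{(n)}}(t)\,dt$. Monotone convergence gives \eqref{red}.
\end{proof}

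\section{Inversion formula and determinant for $N$ intervals}\label{sec-N}

Fix an integer $\kappa\ge0$ and $s>0$, and put
\be\label{par}
t=\tanh\pi s,\qquad \nu=\frac\kappa2+is.
\ee
For $\CH=\CH_\kappa$, the space $\CK$ consists of all $f$ with $\hat f\in L^2(\R,|p|^\kappa dp/2\pi)$, and $S$ is multiplication by $\sgn p$. Here $\hat f(p)=\int fe^{-ipx}dx$. The closure $\CK(I_j)$ of $C_0^\infty(I_j)$ consists of the functions of the Sobolev space $H^{\kappa/2}(\R)$ supported in $\overline{I_j}$, with an equivalent norm.

For $g\in C_0^\infty(\R)$ we have $q_t(f,g)=\int(\CL_tf)\bar g\,dx$, where
$$
\CL_t=|D|^\kappa(1+t\sgn D),\qquad D=-i\,d/dx.
$$
This is the $\kappa$-th derivative of a combination of the identity and the Hilbert transform. If $f$ has compact support and $F(z)=\frac1{2\pi i}\int\frac{f(x)dx}{x-z}$ is its Cauchy transform, then
\be\label{L}
\CL_tf=D^\kappa\big[(1+t)F_+-(-1)^\kappa(1-t)F_-\big].
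\ee
Away from the support of $f$ this equals $cD^\kappa F$, where $c=2$ for odd $\kappa$ and $c=2t$ for even $\kappa$.

Using principal branches, define
$$
\beta_j(z)=\frac{z-b_j}{z-a_j},\qquad W_j(z)=(z-a_j)^\kappa\beta_j(z)^\nu,\qquad W=\prod_{j=1}^NW_j.
$$
The function $W_j$ is analytic and nonzero in $\C\setminus\overline{I_j}$, and $W_j\sim z^\kappa$ at infinity. Since $e^{2\pi i\nu}=(-1)^\kappa\frac{1-t}{1+t}$,
\be\label{jump}
(1+t)W_{j+}-(-1)^\kappa(1-t)W_{j-}=0\quad\text{on }I_j.
\ee

Surround the intervals $\overline{I_j}$ by positively oriented circles $\Gamma_j$ that bound disjoint closed discs, and let $\Gamma=\cup\Gamma_j$. Write $L^2(\Gamma_j)=E_j^+\oplus E_j^-$, where $E_j^+$ and $E_j^-$ are the Hardy spaces of the interior and the exterior. Functions in $E_j^-$ vanish at infinity. Let $E^\pm=\oplus_jE_j^\pm$, with projections $\Pi^\pm$. Let $\mathcal P$ be the space of polynomials of degree less than $\kappa$.

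\begin{lemma}\label{lem-one}
We have $L^2(\Gamma_j)=\mathcal P\oplus W_jE_j^+\oplus E_j^-$. The projection $R_j$ on the last summand is given, for $\psi\in E_j^+$, by
\be\label{R}
R_j\psi=-\Pi^-\big(W_j\Pi^+(\psi/W_j)\big).
\ee
The unique $f\in\CK(I_j)$ with $\CL_tf=cD^\kappa\psi$ on $I_j$ has Cauchy transform $R_j\psi$.
\end{lemma}

\begin{proof}
For $\psi\in L^2(\Gamma_j)$ let $h=\Pi^+(\psi/W_j)$. Then $\psi-W_jh=W_j\Pi^-(\psi/W_j)$ is analytic outside $\Gamma_j$ and is $O(z^{\kappa-1})$. Hence it equals $P+F$ with $P\in\mathcal P$ and $F\in E_j^-$. The decomposition is unique: if $P+W_jh+F=0$, then $h=-(P+F)/W_j\in E_j^+\cap E_j^-=0$. Applying $\Pi^-$ gives \eqref{R}.

If $\psi\in E_j^+$, the identity $F=\psi-P-W_jh$ continues $F$ to a bounded analytic function outside $\overline{I_j}$. So $F$ is the Cauchy transform of $f=-(W_{j+}-W_{j-})h$. Near an endpoint $e$, this function is $|x-e|^{\kappa/2\pm is}$ times an analytic function. Therefore $\hat f(p)=O(|p|^{-\kappa/2-1})$ and $f\in\CK(I_j)$. By \eqref{L} and \eqref{jump}, $\CL_tf=cD^\kappa(\psi-P)=cD^\kappa\psi$ on $I_j$. Uniqueness follows from the positivity of $q_t$.
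\end{proof}

Put $R=\oplus R_j$, and define $C:E^-\to E^+$ by $(CF)_j=\sum_{i\ne j}F_i$. The operator $C$ has an analytic kernel, so it is of trace class. The range $\mathcal E$ of $\Id+C$ is the Hardy space of the common exterior of the circles, and $\Pi^-$ inverts $\Id+C$ on $\mathcal E$.

\begin{lemma}\label{lem-RC}
For $\CK_j=\CK(I_j)$, the operator $\wh K$ is of trace class and $\CD(t)=\det(\Id+RC)>0$.
\end{lemma}

\begin{proof}
Let $\mathcal C:\oplus\CK_j\to E^-$ be the componentwise Cauchy transform, and let $\mathcal G:E^+\to\oplus\CK_j$ be the solution operator of Lemma \ref{lem-one}. Both are bounded, and $\mathcal C\mathcal G=R$ on $E^+$. By \eqref{K} and \eqref{L}, $\wh K=\mathcal GC\mathcal C$. So $\wh K$ is of trace class and $\det(\Id+\wh K)=\det(\Id+RC)$. The quadratic form of $\Id+\wh K$ is $q_t(\sum f_j)$. It vanishes only at zero, because the supports are disjoint. Hence all eigenvalues of $\Id+\wh K$ are positive.
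\end{proof}

We compare $R$ with the simpler operator $R'=\oplus_j\beta_j^\nu\Pi^-\beta_j^{-\nu}$. Since $\beta_j^{\pm\nu}E_j^-=E_j^-$, this is the projection on $E^-$ along $\oplus_j\beta_j^\nu E_j^+$.

\begin{lemma}\label{lem-Xi}
$\det(\Id+R'C)=\Xi^{\nu^2}$.
\end{lemma}

\begin{proof}
On $\Gamma_j$ put $\theta=\log\beta_j$ and $\chi=\sum_{i\ne j}\log\beta_i$. Multiplication by $\theta$ preserves $E^-$, multiplication by $\chi$ preserves $E^+$, and multiplication by $\theta+\chi=\sum_i\log\beta_i$ preserves $\mathcal E$. Define three operators on $E^-$:
$$
G_1=\theta,\qquad G_2=\Pi^-\chi,\qquad G_3=\Pi^-(\theta+\chi)(\Id+C).
$$
The invariance properties just listed give
$$
\Id+R'C=e^{\nu\theta}\Pi^-e^{\nu\chi}e^{-\nu(\theta+\chi)}(\Id+C)=e^{\nu G_1}e^{\nu G_2}e^{-\nu G_3}.
$$
The operator $G_3-G_1-G_2=\Pi^-\theta C$ is of trace class and has zero diagonal blocks, so its trace is zero. The commutator $[G_1,G_2]=-\Pi^-\theta\,\Pi^+\chi$ is a product of Hankel operators with analytic symbols. Since $\log\beta_j(z)=\int_{I_j}\frac{dx}{x-z}$, its trace is
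$$
-\frac1{2\pi i}\oint_\Gamma\theta\,d\chi=\sum_j\big(\chi(b_j)-\chi(a_j)\big)=2\log\Xi.
$$
Treating $\nu$ as a free complex variable, we obtain
$$
\frac{d}{d\nu}\log\det(\Id+R'C)=\tr\big(e^{-\nu G_2}G_1e^{\nu G_2}+G_2-G_3\big)=\nu\tr[G_1,G_2].
$$
Integration from $\nu=0$ completes the proof.
\end{proof}

Introduce the functionals
$$
\Lambda_r(u)=\frac1{2\pi i}\oint_\Gamma\frac{u(z)z^r}{W(z)}\,dz,\qquad 0\le r<\kappa N.
$$
They vanish on $\mathcal W=\oplus_jW_jE_j^+$ by Cauchy's theorem. They also vanish on $\mathcal E$, because the integrand is then $O(z^{-2})$. Let $M$ be the $\kappa N\times\kappa N$ matrix
\be\label{M}
M_{(j,m),r}=\frac1{2\pi i}\oint_{\Gamma_j}\frac{z^{m+r}}{W(z)}\,dz,\qquad 1\le j\le N,\quad 0\le m<\kappa.
\ee

\begin{theorem}\label{theo-N}
For $\CK_j=\CK(I_j)$ we have
\be\label{DN}
\CD(\tanh\pi s)=\Xi^{\kappa^2/4-s^2}\,|\det M|\,\prod_{i<j}\big[(a_j-b_i)(b_j-a_i)\big]^{\kappa^2/2}.
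\ee
The mutual information of $I_1,\dots,I_N$ for the field $\partial^{k-1}J$ is given by \eqref{red} and \eqref{DN} with $\kappa=2k-1$.
\end{theorem}

\begin{proof}
Consider two families of $\kappa N$ functions, where the member with index $(j,m)$ is supported on $\Gamma_j$:
$$
u_{j,m}=z^m,\qquad u'_{j,m}=W_j(z)(z-a_j)^{-m-1},\qquad 0\le m<\kappa.
$$
The operators $R$ and $R'$ are the projections on $E^-$ along $\operatorname{span}u+\mathcal W$ and $\operatorname{span}u'+\mathcal W$, respectively. Define maps from $\C^{\kappa N}\oplus E^-$ to $L^2(\Gamma)/\mathcal W$ by
$$
\Psi_0(y,F)=y\cdot u+F,\qquad \Psi(y,F)=y\cdot u+F+CF,
$$
and define $\Psi_0',\Psi'$ in the same way with $u'$. The maps $\Psi_0,\Psi_0'$ are invertible. The operator $\Psi_0^{-1}\Psi$ is block triangular with diagonal blocks $\Id$ and $\Id+RC$, and similarly for the primed maps. By Lemma \ref{lem-Xi}, $\Psi'$ is invertible. Multiplicativity of determinants gives
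\be\label{ratio}
\CD(t)=\Xi^{\nu^2}\,\frac{\det(\Psi'^{-1}\Psi)}{\det(\Psi_0'^{-1}\Psi_0)}.
\ee

The operator $\Psi'^{-1}\Psi$ is the identity on $E^-$. So its determinant is $\det Y$, where the matrix $Y$ is defined by $u\equiv Yu'$ modulo $\mathcal W+\mathcal E$. Applying the $\Lambda_r$, we get $M=YM'$, where $M'_{(j,m),r}$ is the $m$-th Taylor coefficient of $z^r\prod_{i\ne j}W_i(z)^{-1}$ at $a_j$. Thus $M'$ is a triangular matrix times a confluent Vandermonde matrix. Since $|W_i(a_j)|=|(a_j-a_i)(a_j-b_i)|^{\kappa/2}$,
$$
|\det M'|=\prod_{i\ne j}|W_i(a_j)|^{-\kappa}\prod_{i<j}(a_j-a_i)^{\kappa^2}=\prod_{i<j}\big[(a_j-b_i)(b_j-a_i)\big]^{-\kappa^2/2}.
$$

The denominator in \eqref{ratio} is a product of $N$ determinants of the same kind, each for a single interval. For a single interval, $\det M'=1$. Moreover, the entries of $M$ are $0$ for $m+r<\kappa-1$ and $1$ for $m+r=\kappa-1$. Hence the denominator is $\pm1$. As $\CD(t)>0$, we may take absolute values in \eqref{ratio}, and \eqref{DN} follows.

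For odd $\kappa$, the form $i\sigma(f,g)=\int(D^\kappa f)\bar g\,dx$ is local, and it is nondegenerate on $C_0^\infty(I_j)$. So Lemma \ref{lem-red} applies.
\end{proof}

\begin{remark}\rm
The matrix $M$ is the matrix of the range conditions. Since $\det M\ne0$, for $\psi\in E^+$ there is a unique $P=(P_1,\dots,P_N)\in\mathcal P^N$ with $\Lambda_r(\psi-P)=0$ for all $r$. The argument of Lemma \ref{lem-one} then shows that the solution of $\CL_tf=cD^\kappa\psi$ on $\cup I_j$ is
$$
f(x)=-\frac{W_+(x)-W_-(x)}{2\pi i}\oint_\Gamma\frac{\psi(z)-P(z)}{W(z)}\,\frac{dz}{z-x}.
$$
For $\kappa=1$ the $P_j$ are constants, as in \cite{KBT}.
\end{remark}

\section{The case of two intervals}\label{sec-2}

We need a description of $\CK(I_j)$ that is M\"obius covariant. To $f\in\CK$ associate the function
$$
\Phi_f(z)=\pm\frac1{2\pi}\int_{\pm p>0}(ip)^\kappa\hat f(p)e^{ipz}dp,\qquad \pm\Im z>0.
$$
Its jump across $\R$ is the distribution $f^{(\kappa)}$. If $f$ has compact support, then $\Phi_f=F^{(\kappa)}$. Formula \eqref{L} holds for all $f\in\CK$ when written in terms of $\Phi_f$.

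By the Paley--Wiener theorem, $f\mapsto\Phi_f$ identifies $\CK$, up to a constant, with the space of functions analytic in $\C\setminus\R$ with finite norm $\int|\Phi|^2|\Im z|^{\kappa-1}dA$. For $\kappa=0$ the Hardy norm is used instead. The operator $S$ changes the sign of $\Phi$ in the lower half-plane. Hence $SL_2(\R)$ acts unitarily by
$$
\Phi(z)\mapsto(cz+d)^{-\kappa-1}\Phi\Big(\frac{az+b}{cz+d}\Big),
$$
and this action commutes with $S$.

For an open arc $J$ of $\R\cup\{\infty\}$, let $\CK(J)$ be the set of $f$ such that $\Phi_f$ extends analytically to the complement of $\overline J$ in the Riemann sphere. Analyticity at infinity is understood to include $\Phi_f=O(z^{-\kappa-1})$. The group action permutes these spaces according to its action on arcs.

\begin{lemma}\label{lem-dual}
If $J$ is a bounded interval, this definition agrees with the previous one. If $J'$ is the complementary arc, the symplectic complement $S\CK(J)^\perp$ of $\CK(J)$ equals $S^{\kappa+1}\CK(J')$.
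\end{lemma}

\begin{proof}
If $f$ is supported in $\overline J$, then $\Phi_f=F^{(\kappa)}$ has the required extension. Conversely, if $\Phi_f$ extends, it has a $\kappa$-fold primitive $F$ that is analytic outside $\overline J$ and vanishes at infinity. The jump of $F$ is a distribution supported in $\overline J$ whose Fourier transform is $\hat f$. This proves the first statement.

Next, $g\in\CK(J')$ if and only if $D^\kappa g=0$ on $J$, whereas $g\perp\CK(J)$ if and only if $|D|^\kappa g=0$ on $J$. It remains to use $|D|^\kappa=D^\kappa S^\kappa$.
\end{proof}

Let $J_1=(a_1,b_1)$ and $J_2=(a_2,b_2)$ be arcs with disjoint closures and with cross-ratio
$$
\eta=\frac{(b_1-a_1)(b_2-a_2)}{(a_2-a_1)(b_2-b_1)}=\rho^2,\qquad 0<\rho<1.
$$
On the unit circle put
\be\label{phi}
w_+=(1-\rho z)^{\bar\nu},\qquad w_-=(1-\rho/z)^\nu=\overline{w_+},\qquad \phi=\frac{w_+}{w_-}=\sum_m\phi_mz^m.
\ee
Define the Hankel matrix $A$ and the number $\gamma$ by
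\be\label{A}
A=(\phi_{\kappa+1+m+n})_{m,n\ge0},\qquad
\gamma=\begin{cases}1,&\kappa\text{ odd},\\ \coth^2\pi s,&\kappa\text{ even}.\end{cases}
\ee

\begin{lemma}\label{lem-hankel}
Let $\CK_1=\CK(J_1)$ and $\CK_2=S^{\kappa+1}\CK(J_2)$. Let $Q:\CK_2\to\CK_1$ be the restriction of the $q_t$-orthogonal projection on $\CK_1$. Then $Q$ is of trace class, $\|Q\|<1$, and $Q^*Q$ has the same nonzero eigenvalues as $\gamma AA^*$. In particular,
\be\label{D2}
\CD(\tanh\pi s)=\det(\Id-\gamma AA^*).
\ee
\end{lemma}

\begin{proof}
By covariance we may take $J_1=(0,\rho)$ and $J_2=(1/\rho,\infty)$. We first treat the pair $\CK(J_1),\CK(J_2)$ without the factor $S^{\kappa+1}$.

Let $\Pi_{<0}$ and $\Pi_{\ge\kappa}$ be the projections of $L^2$ of the unit circle on the indicated powers of $z$. Describe $f\in\CK(J_1)$ by its Cauchy transform $F$, which lies in the range of $\Pi_{<0}$. Describe $g\in\CK(J_2)$ by the function $\psi$ in the range of $\Pi_{\ge\kappa}$ with $\psi^{(\kappa)}=\Phi_g$. The map $g\mapsto\psi$ is of trace class, because $\psi$ is analytic for $|z|<1/\rho$.

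On $J_1$ we have $\CL_tg=cD^\kappa\psi$. Apply Lemma \ref{lem-one}, with the unit circle as $\Gamma_1$ and $W_1=z^\kappa w_-$. It shows that $Q$ is of trace class and acts as
$$
R_1=-\Pi_{<0}\,w_-\,\Pi_{\ge\kappa}\,w_-^{-1}.
$$

The map $\Phi(z)\mapsto z^{-\kappa-1}\overline{\Phi(1/\bar z)}$ is an antiunitary involution for $q_t$, and it exchanges $\CK(J_1)$ and $\CK(J_2)$. A check on monomials shows that it acts on $F$ and $\psi$ as $(-1)^\kappa z^{\kappa-1}$ times complex conjugation on the circle. It therefore exchanges $\Pi_{<0}$ with $\Pi_{\ge\kappa}$, and $w_-$ with $w_+$. So $Q^*$ acts as
$$
R_2=-\Pi_{\ge\kappa}\,w_+\,\Pi_{<0}\,w_+^{-1},
$$
and $Q^*Q$ has the same nonzero eigenvalues as $R_2R_1$.

We have $\Pi_{<0}w_+^{-1}\Pi_{<0}=\Pi_{<0}w_+^{-1}$ and $\Pi_{\ge\kappa}w_-^{-1}\Pi_{\ge\kappa}=\Pi_{\ge\kappa}w_-^{-1}$. The first identity gives
$$
R_2R_1=\big(\Pi_{\ge\kappa}w_+\Pi_{<0}\bar\phi\,\Pi_{\ge\kappa}\big)\big(\Pi_{\ge\kappa}w_-^{-1}\Pi_{\ge\kappa}\big).
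$$
Exchanging the two factors and using the second identity, we obtain $\Pi_{\ge\kappa}\phi\,\Pi_{<0}\bar\phi\,\Pi_{\ge\kappa}$. Its matrix is $AA^*$. This settles the eigenvalues for odd $\kappa$.

For even $\kappa$, the operator $|D|^\kappa$ is local, so $(g,f)=0$ for $f\in\CK(J_1)$ and $g\in\CK(J_2)$. Therefore
$$
q_t(Sg,f)=(Sg,f)=t^{-1}q_t(g,f).
$$
Since $S$ is unitary for $q_t$, replacing $\CK(J_2)$ by $S\CK(J_2)$ multiplies the eigenvalues of $Q^*Q$ by $t^{-2}=\gamma$.

Formula \eqref{D2} follows, because $\det(\Id+\wh K)=\det(\Id-Q^*Q)$ when $N=2$.

Finally, $Q$ is compact, so $\|Q\|=1$ would give a nonzero $f=S^{\kappa+1}g\in\CK_1\cap\CK_2$. If $\kappa$ is odd, $\Phi_f$ would be analytic on the whole sphere, hence zero. If $\kappa$ is even, continuation across a gap between the arcs would give $\Phi_g=-\Phi_g$. Both are impossible.
\end{proof}

\begin{corollary}\label{cor-T}
If $\kappa$ is odd, then
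\be\label{T}
\CD(\tanh\pi s)=(1-\eta)^{\kappa^2/4+s^2}\,T_\kappa,\qquad T_\kappa=\det(\tau_{m-n})_{0\le m,n<\kappa},
\ee
where, for $m\ge0$,
$$
\tau_m=\overline{\tau_{-m}}=\eta^{m/2}\frac{(\bar\nu)_m}{m!}\;{}_2F_1(\bar\nu+m,\nu;m+1;\eta).
$$
\end{corollary}

\begin{proof}
By the binomial series, the $\tau_m$ are the Fourier coefficients of $\tau=(w_+w_-)^{-1}$. The Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO} states that
$$
T_\kappa=\exp\Big(\sum_{m\ge1}m(\log\tau)_m(\log\tau)_{-m}\Big)\det(\Id-AB).
$$
Here $A$ is the matrix \eqref{A}, and $B=((1/\phi)_{-\kappa-1-m-n})_{m,n\ge0}$. Since $|\phi|=1$, we have $B=A^*$. The sum in the exponent equals $-|\nu|^2\log(1-\eta)$.
\end{proof}

\section{The case of two balls}\label{sec-balls}

We use two standard properties of the scalar field in case (B).
\begin{itemize}
\item {\it Covariance.} A M\"obius map $g$ of $\R^{d-1}$ with conformal factor $|g'|$ acts on the data by $u\mapsto|g'|^{(d-2)/2}u\circ g$ and $v\mapsto|g'|^{d/2}v\circ g$. This preserves $\mu$ and $\sigma$, by the conformal invariance of the $\dot H^{\pm1/2}$ norms \cite[Ch.~4]{LL}, and maps $X(B)$ onto $X(g^{-1}B)$.
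\item {\it Duality} \cite{Ar}. The subspace of the exterior of a ball $B$ is the symplectic complement of $X(B)$.
\end{itemize}

Let $m_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$ on $S^{d-2}$, and put
\be\label{kappa}
\kappa_\ell=2\ell+d-3.
\ee

\begin{lemma}\label{lem-waves}
There is a unitary map of $\CH$ onto $\bigoplus_{\ell\geq0}\CH_{\kappa_\ell}^{\oplus m_\ell}$ which, for every $r>0$, takes $X(\{|x|<r\})$ onto $\bigoplus_\ell X_{\kappa_\ell}((-r,r))^{\oplus m_\ell}$.
\end{lemma}

\begin{proof}
Let $Y$ run over a real orthonormal basis of spherical harmonics, and let $\ell$ denote the degree of $Y$. For $p>0$ and $e\in S^{d-2}$ write
$$
h(pe)=\sum_Y(-ip)^\ell h_Y(p)Y(e).
$$
Then $\|h\|^2=\sum_Y\int_0^\infty|h_Y|^2p^{\kappa_\ell}dp$. Up to a constant factor, this is the required unitary map.

The space $X(\{|x|<r\})$ is the direct sum of its $Y$-components. Let $u$ be real, smooth, compactly supported in the ball, and of angular type $Y$. By Bochner's formula \cite[Ch.~IV]{SW} and the Paley--Wiener theorem, $\hat u(pe)=(-ip)^\ell U(p)Y(e)$. Here $U$ is an even entire function of exponential type less than $r$, which is real and rapidly decreasing on $\R$. Every such $U$ occurs: apply the harmonic polynomial $Y(\partial)$ to the radial function with Fourier transform $U(|\xi|)$.

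Thus the $Y$-components of the vectors $\hat v+i|\xi|\hat u$ are exactly the functions $V(p)+ipU(p)$ with $U,V$ as above. These are exactly the Fourier transforms of the real functions in $C_0^\infty(-r,r)$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{theo-main}
Let $d\ge3$, and let $B_1,B_2\subset\R^{d-1}$ be balls with disjoint closures, with $\eta$ given by \eqref{eta}. Their vacuum mutual information for the free massless scalar field is
\be\label{main}
\CI=-\frac\pi2\sum_{\ell=0}^\infty m_\ell\int_0^\infty\log\det(\Id-\gamma A_\ell A_\ell^*)\,\frac{ds}{\cosh^2\pi s}.
\ee
Here $A_\ell$ is defined by \eqref{par}, \eqref{phi} and \eqref{A} with $\kappa=2\ell+d-3$ and $\rho=\sqrt\eta$. If $d$ is odd, then $\gamma=\coth^2\pi s$. If $d$ is even, then $\gamma=1$ and the determinant has the finite form \eqref{T}. The series converges geometrically.
\end{theorem}

\begin{proof}
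A M\"obius map takes $B_1$ and $B_2$ to $\{|x|<r\}$ and $\{|x|>R\}$ for some $r<R$. It preserves the inversive distance of the two spheres:
$$
\frac{L^2-R_1^2-R_2^2}{2R_1R_2}=\frac{R^2+r^2}{2rR}.
$$
Hence $\eta=4rR/(R+r)^2$. This is the cross-ratio of the arcs $J_1=(-r,r)$ and $J_2=(-R,R)'$.

By covariance, duality, and Lemmas \ref{lem-waves} and \ref{lem-dual}, the pair $(\CK_1,\CK_2)$ is an $S$-invariant orthogonal direct sum of the pairs
$$
\big(\CK(J_1),\ S^{\kappa+1}\CK(J_2)\big),\qquad\kappa=\kappa_\ell,
$$
each taken $m_\ell$ times. So $\CD$ is the corresponding product of the determinants \eqref{D2}.

The form $\sigma$ is a multiple of $\int(uv'-u'v)\,dx$. It is local, and it is nondegenerate on smooth data supported in a ball. Thus Lemma \ref{lem-red} applies. All terms $-\log\det$ are nonnegative, so we may exchange the sum and the integral, which gives \eqref{main}.

The number $\kappa_\ell$ is odd exactly when $d$ is even, and then Corollary \ref{cor-T} applies. Convergence is proved in Proposition \ref{prop-conv} below.
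\end{proof}

For $d=4$ we have $m_\ell=\kappa_\ell=2\ell+1$, and \eqref{main} becomes \eqref{d4}.

\begin{remark}\rm
As a check, which plays no role in the proof, we expand the term $\ell=0$ under the integral sign. For $d=4$ and $y=\frac14+s^2$,
$$
-\log\Big[(1-\eta)^y\,{}_2F_1(\tfrac12+is,\tfrac12-is;1;\eta)\Big]=\frac{y^2}4\eta^2+\frac{5y^2-2y^3}{18}\eta^3+\dots,
$$
which integrates to $\eta^2/60+\eta^3/70+\dots$. For $d=3$ we have $-\log\det=\eta s^2\coth^2\pi s+\dots$, which integrates to $\eta/12+\dots$. Since $\eta\sim4R_1R_2/L^2$, we recover the constants $4/15$ and $1/3$ quoted in the Introduction. We do not derive the asymptotics of \eqref{main} as $\eta\to1$ here.
\end{remark}

\section{Convergence of the series \eqref{main}}\label{sec-conv}

Fix $\eta\in(0,1)$, and denote the determinant \eqref{D2} by $\CD_\kappa(s)$. Below, $C$ denotes positive constants that depend only on $\eta$.

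\begin{proposition}\label{prop-conv}
There is $\varepsilon=\varepsilon(\eta)>0$ such that, for all $\kappa\ge0$ and $s>0$,
$$
0\le-\log\CD_\kappa(s)\le C(1+s)^3e^{2s}e^{-\varepsilon\kappa/2}.
$$
\end{proposition}

\begin{proof}
Write $\log\phi=\frac\kappa2\varphi_--is\varphi_+$, where
$$
\varphi_\pm=\log(1-\rho z)\pm\log(1-\rho/z).
$$
On the unit circle, $\Re\varphi_-=\Im\varphi_+=0$, and the radial derivative of $\Re\varphi_-$ is
$$
2\Re\frac{-\rho z}{1-\rho z}\le\frac{2\rho}{1+\rho}<1.
$$
So for a small $\varepsilon>0$ we have $\Re\varphi_-\le\varepsilon$ and $|\Im\varphi_+|\le1$ on the circle $|z|=e^\varepsilon$. Cauchy's estimate on this circle gives
$$
|\phi_m|+|\partial_s\phi_m|\le Ce^{s-\varepsilon m/2},\qquad m>\kappa.
$$
If $\kappa$ is even and $s=0$, then $\phi$ is a polynomial of degree $\kappa/2$ times a power series in $1/z$, so these coefficients vanish. Hence for even $\kappa$ we also have $|\phi_m|\le Cse^{s-\varepsilon m/2}$. In both cases Lemma \ref{lem-hankel} gives
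\be\label{HS}
\tr Q^*Q=\gamma\sum_{m>\kappa}(m-\kappa)|\phi_m|^2\le C(1+s)^2e^{2s}e^{-\varepsilon\kappa/2}.
\ee

Next,
$$
1-\|Q\|=\inf_{f_j\in\CK_j}\frac{q_t(f_1+f_2)}{q_t(f_1)+q_t(f_2)}.
$$
At $t=\frac12$, this number is positive for each $\kappa$ by Lemma \ref{lem-hankel}, and it tends to $1$ as $\kappa\to\infty$ by \eqref{HS}. So it is bounded below uniformly in $\kappa$. By \eqref{equiv}, for all $t$ and $\kappa$,
$$
1-\|Q\|\ge(1-t)/C\ge e^{-2\pi s}/C.
$$
Apply the inequality $-\log(1-x)\le x\big(1+\log\frac1{1-x}\big)$ to the eigenvalues of $Q^*Q$. We obtain $-\log\CD_\kappa(s)\le C(1+s)\tr Q^*Q$, and \eqref{HS} completes the proof.
\end{proof}

Since $\cosh^{-2}\pi s\le4e^{-2\pi s}$ and $m_\ell$ grows polynomially, the series \eqref{main} converges geometrically.

\begin{remark}\rm
The mutual information in Theorem \ref{theo-N} is finite as well. Indeed, $\CD$ is the product over $j\ge2$ of the determinants of the pairs $(\CK_1+\dots+\CK_{j-1},\CK_j)$. By monotonicity, each of these is at least the determinant for the two intervals $(a_1,b_{j-1})$ and $I_j$, to which Proposition \ref{prop-conv} applies.
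\end{remark}

\end{document}
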